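\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newcommand{\F}{{\mathbf F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\qed}{\quad $\square$}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title{Degenerate transitive subalgebras of graded Lie algebras:\\
an elementary proof of the Gregory--Kuznetsov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=\oplus_{i\in\mathbb Z}L_i$ be a non-degenerate transitive irreducible graded Lie algebra over an algebraically closed field of characteristic $p>2$, with $L_0$ classical reductive. T.~B.~Gregory and M.~I.~Kuznetsov proved that $L$ is infinite-dimensional if it has a degenerate transitive subalgebra whose first component has dimension greater than one. We give a short proof that uses neither Weisfeiler's structure theorem nor any classification of graded Lie algebras.
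\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Graded Lie algebras enter the classification of simple modular Lie algebras through the filtrations attached to maximal subalgebras [11]. The algebras $L=\oplus_{i\in\mathbb Z}L_i$ that arise in this way are {\it transitive irreducible}, which means that

\begin{enumerate}
\item[(1)] the $L_0$-module $L_{-1}$ is irreducible;
\item[(2)] $[a,L_{-1}]\neq0$ whenever $0\neq a\in L_i$ and $i\geq0$;
\item[(3)] $L_{-1}$ generates the subalgebra $L^-=\oplus_{i<0}L_i$.
\end{enumerate}

\noindent Such an algebra is {\it degenerate} if $[[L_{-1},L_1],L_1]=0$, and {\it non-degenerate} otherwise. B.~Weisfeiler [12] described the finite-dimensional algebras of both kinds modulo their largest ideal inside $L^-$.

In work on the Recognition Theorem (V.~Kac [6]; G.~Benkart, T.~Gregory and A.~Premet [2]) and on its analogues in characteristic three, one often passes to the subalgebra $L'$ generated by $L_{-1}+L_0+V$, where $V$ is an $L_0$-submodule of $L_1$. One then needs to know whether $L'$ can be degenerate when $L$ is not. T.~B.~Gregory and M.~I.~Kuznetsov gave the following answer ([3], Theorems 0.1 and 2.1). Throughout, $\F$ is an algebraically closed field of characteristic $p>2$.

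\begin{Thm}\label{main}
Let $L$ be a non-degenerate transitive irreducible graded Lie algebra over $\F$ whose component $L_0$ is classical reductive. Suppose that $L_1$ has an $L_0$-submodule $V$ with $\dim V>1$ and $[[L_{-1},V],V]=0$. Then $L$ is infinite-dimensional.
\end{Thm}

In the language of [3], $V$ is the first component of a degenerate transitive subalgebra.\footnote{The subalgebra is understood to contain $L_0$, as in Theorem 2.1 of [3] and in the restatement in [4]. Some such condition is needed, as the subspace $\langle x_1^2\partial_3,\,x_1x_2\partial_3\rangle$ of the first component of the Jacobson--Witt algebra $W_3$ shows.} The following consequence also appears in [3] and [4].

\begin{Cor}\label{cor}
If the $[L_0,L_0]$-module $L_{-1}$ is not restricted, then Theorem \ref{main} holds with $V\neq0$ in place of $\dim V>1$.
\end{Cor}

The only earlier proof known to us is the one in [3]. It has nine steps and applies Weisfeiler's theorem to several auxiliary algebras. It also uses the theory of truncated coinduced modules [8] and, twice, the classification of depth-one algebras by A.~I.~Kostrikin and V.~V.~Ostrik [7].

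The proof below needs Schur's Lemma and the Poincar\'e--Birkhoff--Witt (PBW) Theorem. The classical hypothesis is used only to see that $S=[L_{-1},V]$ is simple. The algebra $L^-+S$ maps onto a truncated current algebra over $S$, with some kernel $M$. A short computation shows that each element of $L_1\setminus V$ moves an element of $M$ of degree $-2$ or $-3$ out of $M$. In an associated graded algebra, this forces a certain submodule for a subalgebra complementary to $V$ to be an ideal. Looking at an extreme component of an irreducible quotient of that ideal gives a contradiction.

Several ingredients are borrowed. Lemma \ref{taylor} is a special case of Weisfeiler's description of degenerate algebras [12]; we prove it by the usual Taylor expansion into a coinduced module (cf.\ [8]). Step (a) and the filtration of step (c) are adapted from [3]. Step (b) is a computation of a first prolongation in the sense of N.~Tanaka [10]. The use of an extreme component in step (e) is standard; see Lemma 9 of [1], Section 1.6 of [2], and step (h) of [3]. The simplification comes from steps (b) and (d), which together replace the structure theory and the case analysis of [3].

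Section 1 fixes the notation and describes the subalgebra generated by $L_{-1}+L_0+V$. Section 2 contains the proof of Theorem \ref{main}.

\section{Preliminaries}

We follow the terminology of [3]. The {\it classical} Lie algebras over $\F$ are the Chevalley algebras of the complex simple Lie algebras, their quotients by their centers, and the algebras $\mathfrak{gl}(pk)$ and $\mathfrak{pgl}(pk)$. A {\it classical reductive} Lie algebra is a sum of pairwise commuting classical ideals and a center of dimension at most one. We need one well-known fact about these algebras (see [9], [5]).

\medskip

\noindent $(*)$ {\it If $\kk$ is classical and $p>2$, then $[\kk,\kk]$ is simple modulo its center, unless $p=3$ and $\kk$ is of type $G_2$. In that case $\kk$ has exactly one nonzero proper ideal, and this ideal is the simple algebra $\mathfrak{psl}(3)$.}

\begin{Lem}\label{simple}
Let $L$ be transitive irreducible with $L_0$ classical reductive, and let $V\neq0$ be an $L_0$-submodule of $L_1$ such that $[[L_{-1},V],V]=0$. Then $S=[L_{-1},V]$ is a simple Lie algebra.
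\end{Lem}

\noindent{\bf Proof.} By (2), $S$ is a nonzero ideal of $L_0$. Let $K\subset S$ be any nonzero ideal of $L_0$. Then $[K,V]=0$, and $[K,L_{-1}]=L_{-1}$ by (1) and (2). Hence
$$S=[[K,L_{-1}],V]=[K,S]\subset K.$$
So $S$ is a minimal ideal of $L_0$, and $S=[S,S]$. Some classical summand $\kk$ of $L_0$ has $[S,\kk]\neq0$, and then $S\subset\kk$. Ideals of $\kk$ are ideals of $L_0$, so $S$ is a minimal ideal of $\kk$. Being perfect, it lies in $[\kk,\kk]$ and meets the center of $[\kk,\kk]$ trivially. Now apply $(*)$.\qed

\medskip

For the rest of this section, $L$ is a finite-dimensional transitive irreducible algebra, and $V\subset L_1$ is an $L_0$-submodule such that $S=[L_{-1},V]$ is simple and $[S,V]=0$. Nothing more is assumed about $L_0$. We shall use Schur's Lemma in the following form. If $S$ acts trivially on a space $Y$, then the $S$-submodules of $S\otimes Y$ are the spaces $S\otimes Y'$ with $Y'\subset Y$, and the $S$-homomorphisms $S\otimes Y\to S$ are the maps $1\otimes\lambda$ with $\lambda\in Y^*$.

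Let $X=V^*$ be the dual $L_0$-module. Choose dual bases $\partial_1,\ldots,\partial_n$ of $V$ and $x_1,\ldots,x_n$ of $X$, and put
$$\OO_n=\F[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p),\qquad \deg x_i=-1.$$
Thus $\OO_{n,-1}=X$. The actions of $L_0$ on $X$ and of $V=X^*$ on $X$ extend to actions on $\OO_n$ by derivations. Writing $sf$ for $s\otimes f$, we let $l\in L_0$ and $\partial\in V$ act on the Lie algebra $S\otimes\OO_n$ by the derivations
$$sf\mapsto[l,s]f+s(l\cdot f),\qquad sf\mapsto s\,\partial(f).$$
Finally, set
$$\LL_0=L^-+L_0+V,\qquad N=L^-+S.$$

\begin{Lem}\label{taylor}
The space $V$ is an abelian subalgebra and an irreducible $L_0$-module, $\LL_0$ is a subalgebra, and $N$ is an ideal of $\LL_0$. There is a surjective homomorphism of graded Lie algebras $\tau:N\to S\otimes\OO_n$ which commutes with the actions of $L_0$ and $V$, is the identity on $S$, and is bijective in degree $-1$.
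\end{Lem}

\noindent{\bf Proof.} We have $[[V,V],L_{-1}]\subset[V,S]=0$, so $[V,V]=0$ by (2). The assertions about $\LL_0$ and $N$ follow.

The map $L_{-1}\to\Hom(V,S)=S\otimes X$, $a\mapsto(\partial\mapsto[\partial,a])$, is a nonzero homomorphism of $L_0$-modules, so it is injective. Its image is $S\otimes X'$ for a subspace $X'\subset X$. By (2), no nonzero element of $V$ annihilates $X'$, so $X'=X$. Thus $L_{-1}\cong S\otimes X$, and (1) shows that $X$, and hence $V$, is irreducible.

Let $\pi:N\to S$ be the projection along the ideal $L^-$. In multi-index notation, define
$$\tau(a)=\sum_{0\leq\alpha_1,\ldots,\alpha_n<p}\pi\big((\ad\partial_1)^{\alpha_1}\cdots(\ad\partial_n)^{\alpha_n}a\big)\otimes\frac{x^\alpha}{\alpha!}.$$
This map preserves degrees, and it is a Lie homomorphism by the Leibniz rule. It is the identity on $S$, and on $L_{-1}$ it is the isomorphism just found. It is surjective because $S$ is perfect. For $d\in L_0+V$, the elements $a\in N$ with $\tau[d,a]=d(\tau a)$ form a subalgebra containing $S+L_{-1}$. By (3), this subalgebra is $N$.\qed

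\medskip

Let $M=\ker\tau$. It is a graded ideal of $\LL_0$ contained in $\oplus_{i\leq-2}L_i$. We identify $N/M$ with $S\otimes\OO_n$, so that
$$L_{-1}=S\otimes X,\qquad \LL_0/M=S\otimes\OO_n+L_0+V.$$

\section{The proof of the Theorem}

By Lemma \ref{simple}, Theorem \ref{main} follows from the next statement.

\begin{Thm}\label{general}
Let $L$ be a finite-dimensional transitive irreducible graded Lie algebra over $\F$. Let $V\subset L_1$ be an $L_0$-submodule such that $\dim V>1$, the algebra $S=[L_{-1},V]$ is simple, and $[S,V]=0$. Then $L_1=V$. In particular, $L$ is degenerate.
\end{Thm}

\noindent{\bf Proof.} We keep the notation of Section 1, so $n>1$. Assume that $L_1\neq V$.

\bigskip

\noindent{\it (a) The $L_0$-module $W=[S,L_1]$ satisfies $[S,W]=W$ and $W\not\subset V$.}

\medskip

The equality holds because $S$ is perfect. If $W\subset V$, then $W=[S,W]=0$. In that case each $w\in L_1$ defines an $S$-homomorphism $\ad w:L_{-1}\to L_0$. Since $L_{-1}=[S,L_{-1}]$, its image lies in $[S,L_0]=S$. By Schur's Lemma, $\ad w$ agrees on $L_{-1}=S\otimes X$ with an element of $X^*=V$. Then (2) gives $L_1=V$, contrary to our assumption.

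\bigskip

\noindent{\it (b) For each $w\in L_1\setminus V$ there is an $m\in M$, of degree $-2$ or $-3$, such that $[w,m]\notin M$.}

\medskip

Suppose not. Then $\ad w$ induces a linear map of degree one,
$$D:S\otimes(\OO_{n,-1}+\OO_{n,-2}+\OO_{n,-3})\longrightarrow\LL_0/M,$$
such that $D[a,b]=[Da,b]+[a,Db]$ whenever $\deg a=-1$ and $\deg b\in\{-1,-2\}$. Note that $D(S\otimes X)\subset L_0$.

Take linearly independent $x,y\in X$, and take $\partial\in V$ with $\partial(x)=0$ and $\partial(y)=1$. Define linear maps $\beta,\gamma:S\to\F$ and $\psi:S\to S$ by
$$\beta(s)=\partial\big(D(sy)\cdot x\big),\qquad \gamma(s)=\partial\big(D(sx)\cdot y\big),\qquad \psi(s)=\partial D(sxy).$$
For $s,t\in S$, apply $\partial D$ to the identity $[s,t]xy=[sx,ty]$, and apply $\frac12\partial^2D$ to the identity $[sx,ty^2]=[sy,txy]$. Since $\frac12\partial^2(x'x'')=\partial(x')\partial(x'')$ for $x',x''\in X$, the results are
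\begin{align}
\psi([s,t])&=[D(sx),t]+\gamma(s)t-\beta(t)s,\label{one}\\
[D(sx),t]+2\gamma(s)t&=\beta(s)t+[s,\psi(t)].\label{two}
\end{align}
Eliminating $[D(sx),t]$, we find that the operator $C_s=[\psi,\ad s]$ on $S$ is given by
\begin{equation}\label{three}
C_s(t)=(\beta-\gamma)(s)\,t-\beta(t)\,s.
\end{equation}
The Jacobi identity in $\mathfrak{gl}(S)$ gives $C_{[s,t]}=[C_s,\ad t]+[\ad s,C_t]$. Evaluating these three operators at $s$ by means of \eqref{three}, we get
$$(\beta-\gamma)([s,t])\,s-\beta(s)[s,t]=\big(\beta([s,t])\,s-\beta(s)[s,t]\big)-\beta(s)[s,t],$$
that is,
$$\beta(s)[s,t]=\gamma([s,t])\,s.$$
If $\beta(s)\neq0$, then $\F s$ is an ideal of $S$, which is impossible. So $\beta=0$, and then $\gamma$ vanishes on $[S,S]=S$. By \eqref{three} and Schur's Lemma, $\psi$ is a scalar. By \eqref{one}, there is therefore a scalar $c(x)$ such that
\begin{equation}\label{four}
[D(sx),t]=c(x)[s,t]\qquad\text{for all }s,t\in S.
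\end{equation}

The admissible choices of $\partial$ span the annihilator of $x$ in $V$. Hence the equalities $\beta=\gamma=0$ show that $D(sy)\cdot x$ and $D(sx)\cdot y$ both lie in $\F x$. Interchanging $x$ and $y$, we see that they also lie in $\F y$. Thus $D(sx)\cdot y=0$ for every $y\notin\F x$, and such elements $y$ span $X$ because $n>1$.

Together with \eqref{four}, this shows that $D(sx)$ and $c(x)s$ act in the same way on $L_{-1}=S\otimes X$. By (2), $[w,sx]=c(x)s$ for all $s\in S$ and all nonzero $x\in X$. So $c$ extends to a linear form on $X$, that is, to an element of $V$, and $w=c$ by (2). This contradiction proves (b).

\bigskip

\noindent{\it (c) Construction of a bigraded Lie algebra $\g$ and a subalgebra $\h$ complementary to $V$.}

\medskip

Put
$$\LL_{-1}=\LL_0+\sum_{j\geq0}(\ad V)^jW,\qquad \LL_1=M.$$
The space $\LL_0+W$ is stable under $L^-+L_0$, and $U(\LL_0)=U(V)U(L^-+L_0)$ by the PBW Theorem. Hence $[\LL_0,\LL_{-1}]\subset\LL_{-1}$. Also, $[M,W]\subset L^-\subset N$, and both $M$ and $N$ are $V$-stable, so
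\begin{equation}\label{five}
[\LL_1,\LL_{-1}]\subset N\subset\LL_0.
\end{equation}
For $i\geq1$ define
$$\LL_{i+1}=[\LL_1,\LL_i],\qquad \LL_{-i-1}=\LL_{-i}+[\LL_{-1},\LL_{-i}].$$
This is a descending chain of graded subspaces of $L$. The inclusions $[\LL_i,\LL_j]\subset\LL_{i+j}$ hold for $|i|,|j|\leq1$. The Jacobi identity extends them, by induction, first to all $j$ and then to all $i$.

Let $\g=\oplus_i\,\g_i$, where $\g_i=\LL_i/\LL_{i+1}$. This Lie algebra is finite-dimensional. It is bigraded, $\g=\oplus\,\g_{i,j}$, with the second index coming from the grading of $L$. By construction, $\g^+=\oplus_{i>0}\,\g_i$ is generated by $\g_1$, and $\g^-=\oplus_{i<0}\,\g_i$ is generated by $\g_{-1}$. Moreover,
$$\g_0=S\otimes\OO_n+L_0+V,\qquad \g_{0,1}=V,\qquad \g_{-1,j}=0\ \text{ for }j\leq0.$$
The component $\g_{-1,1}$ is the image $\overline W$ of $W$. By (a), $[S,\overline W]=\overline W\neq0$.

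The Jacobi identity gives $[\g_{i+1},\g_{-i-1}]\subset[\g_1,\g_{-1}]+[\g_i,\g_{-i}]$ for $i\geq1$. By \eqref{five} and induction,
\begin{equation}\label{six}
[\g_i,\g_{-i}]\subset S\otimes\OO_n\qquad\text{for all }i\geq1.
\end{equation}
Therefore
$$\h=\g^-\oplus\h_0\oplus\g^+,\qquad\text{where }\ \h_0=\oplus_{j\leq0}\,\g_{0,j}=S\otimes\OO_n+L_0,$$
is a subalgebra, and $\g=V\oplus\h$.

\bigskip

\noindent{\it (d) The $\h$-submodule $\cc$ of $\g$ generated by $\overline W$ is an ideal of $\g$.}

\medskip

Take $w\in W\setminus V$, and take $m$ as in (b). The bracket of their images in $\g_{-1}$ and $\g_1$ is a nonzero element of $\cc$ lying in $S\otimes\OO_{n,-1}$ or in $S\otimes\OO_{n,-2}$. By Schur's Lemma, $\cc$ contains $S\otimes f$ for some nonzero linear or quadratic form $f$. If $f$ is linear, then $\cc$ contains $[S\otimes f,S\otimes f]=S\otimes f^2\neq0$. So we may take $f$ to be quadratic.

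Since $2<n(p-1)$, there is an $x\in X$ with $xf\neq0$ in $\OO_n$. All exponents in $\OO_n$ are less than $p$, so there are $u_1,u_2,u_3\in V$ with $u_1u_2u_3(xf)\neq0$. The element
$$u=(u_2u_3f)\,u_1+(u_1u_3f)\,u_2+(u_1u_2f)\,u_3\in V$$
is nonzero, because $u(x)=u_1u_2u_3(xf)$. For $s\in S$ and $z\in\overline W$ we claim that
\begin{equation}\label{seven}
[sf,[u_1,[u_2,[u_3,z]]]]=[u,[s,z]].
\end{equation}
To see this, move $\ad(sf)$ to the right by the rule
$$\ad(sf')\ad u_i=\ad u_i\,\ad(sf')-\ad(s\,u_i(f')),\qquad f'\in\OO_n.$$
The terms in which $f$ is differentiated at most once vanish, since $\g_{-1,j}=0$ for $j\leq0$. The third derivatives of $f$ are zero. The three remaining terms add up to the right side of \eqref{seven}.

The left side of \eqref{seven} lies in $[\cc,\g_{-1}]\subset\cc$. As $[S,\overline W]=\overline W$, we get $[u,\overline W]\subset\cc$. The set $\{v\in V\mid[v,\overline W]\subset\cc\}$ is thus a nonzero $L_0$-submodule of $V$, so it equals $V$. Finally, $\{a\in\cc\mid[V,a]\subset\cc\}$ is an $\h$-submodule, because $[V,\h]\subset V+\h$. It contains $\overline W$, so it equals $\cc$. This proves (d).

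\bigskip

\noindent{\it (e) The contradiction.}

\medskip

Let $E=\oplus E_{i,j}$ be the quotient of $\cc$ by a maximal proper bigraded $\g$-submodule, and write $E_i=\oplus_jE_{i,j}$. Then $E\neq0$, and $E$ has no bigraded $\g$-submodules other than $0$ and $E$. By the definition of $\cc$,
\begin{equation}\label{eight}
E=U(\h)E_{-1,1},\qquad S\cdot E_{-1,1}=E_{-1,1},\qquad E_{-1,j}=0\ \text{ for }j\leq0.
\end{equation}
Let $r$ be the largest index with $E_r\neq0$, and let $Z$ be the nonzero component $E_{r,j}$ with the least $j$. Then $\g^+Z=0$ and $\h_0Z\subset Z$.

By the PBW Theorem, $E=U(\g)Z=U(V)U(\h)Z$. The elements of $V$ have bidegree $(0,1)$, so the last part of \eqref{eight} forces $E_{-1,1}\subset U(\h)Z$. The first part of \eqref{eight} then gives
$$E=U(\h)Z=U(\g^-)Z.$$
In particular, $E_r=Z$ and $E_{r-1}=\g_{-1}Z$.

Now $V$ and $L_{-1}=\g_{0,-1}$ preserve $E_r$ and shift the second index, so both annihilate $Z$. Hence so does the subalgebra they generate, which contains $S\otimes\OO_n$. By \eqref{six},
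$$\g_1E_{r-1}=\g_1\g_{-1}Z=[\g_1,\g_{-1}]Z=0.$$
Since $\g$ is generated by $\g_{-1}+\g_0+\g_1$, the space $\oplus_{i<r}E_i$ is a proper bigraded submodule of $E$, and so it is zero. Thus $E=Z$ is annihilated by $S$. By \eqref{eight}, $E=0$, a contradiction. Theorem \ref{general}, and with it Theorem \ref{main}, is proved.\qed

\bigskip

\noindent{\bf Proof of Corollary \ref{cor}.} Suppose that $\dim L<\infty$. By Theorem \ref{main}, $\dim V=1$, so $[L_0,L_0]$ acts trivially on $X$. By Lemmas \ref{simple} and \ref{taylor}, the $[L_0,L_0]$-module $L_{-1}$ is isomorphic to the submodule $S$ of the adjoint module. It is therefore restricted, contrary to the hypothesis.\qed

\begin{center} References \end{center}

\noindent [1] {\it Benkart G.M., Gregory T.B.} Graded Lie algebras with classical reductive null component, Math. Ann., 1989, 285, pp. 85--98.

\smallskip

\noindent [2] {\it Benkart G.M., Gregory T.B., Premet A.A.} The Recognition Theorem for Graded Lie Algebras in Prime Characteristic, Mem. Amer. Math. Soc., 2009, 197(920); arXiv:math/0508373.

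\smallskip

\noindent [3] {\it Gregory T.B., Kuznetsov M.I.} Non-degenerate graded Lie algebras with a degenerate transitive subalgebra, 2009, arXiv:0901.4525.

\smallskip

\noindent [4] {\it Gregory T.B., Kuznetsov M.I.} On graded Lie algebras of characteristic three with classical reductive null component, 2017, arXiv:1706.00534.

\smallskip

\noindent [5] {\it Hogeweij G.M.D.} Almost-classical Lie algebras I, II, Indag. Math., 1982, 44, pp. 441--460.

\smallskip

\noindent [6] {\it Kac V.G.} The classification of simple Lie algebras over a field of nonzero characteristic, Izv. Akad. Nauk SSSR, Ser. Mat., 1970, 34(2), pp. 385--408 (Russian).

\smallskip

\noindent [7] {\it Kostrikin A.I., Ostrik V.V.} To the recognition theorem for Lie algebras of characteristic 3, Mat. Sbornik, 1995, 186, pp. 73--88 (Russian).

\smallskip

\noindent [8] {\it Kuznetsov M.I.} Truncated induced modules over transitive Lie algebras of characteristic $p$, Math. USSR-Izv., 1990, 34, pp. 575--608.

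\smallskip

\noindent [9] {\it Steinberg R.} Automorphisms of classical Lie algebras, Pacific J. Math., 1961, 11, pp. 1119--1129.

\smallskip

\noindent [10] {\it Tanaka N.} On differential systems, graded Lie algebras and pseudo-groups, J. Math. Kyoto Univ., 1970, 10, pp. 1--82.

\smallskip

\noindent [11] {\it Weisfeiler B.} On filtered Lie algebras and their associated graded algebras, Funktsional. Anal. i Prilozhen., 1968, 2(1), pp. 94--95 (Russian).

\smallskip

\noindent [12] {\it Weisfeiler B.} On the structure of the minimal ideal of some graded Lie algebras in characteristic $p>0$, J. Algebra, 1978, 53(2), pp. 344--361.

\end{document}
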